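# Two Successes Suffice: Near-Optimal Bayesian Experimentation under Arbitrary Availability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bayesian multi-armed bandits in which only some arms can be played in each round. In the language of the Keychain Problem, every key opens the lock with an unknown probability, these probabilities have independent priors, and each round offers one keychain. We give a polynomial-time policy that earns a constant fraction of the Bayes optimal reward, for all priors and all keychain sequences. The guarantee extends to random keychains and to matroid constraints on each round. The main idea is that only the first two successes of each key need to be planned. A simple index then learns the rest, at a cost covered by the first success.

We also show that the assumptions are needed. Constant-factor approximation becomes NP-hard if the keys are correlated through a prior of polynomial support, or if a trial reveals a side signal. Even independent keys that are simply correct or incorrect give an APX-hard problem. These results answer both questions on multiple correct keys posed by Deo-Campo Vuong, Kleinberg, Prasad, Xiao and Xu.

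## 1 Introduction

Most algorithms for Bayesian exploration assume that an experiment can be postponed. With all arms always available, a $(1/2-\epsilon)$-approximation for the finite-horizon bandit problem comes from solving a linear program and running the arms one after another [2]. When availability changes over time, this rearrangement is impossible, and a missed experiment may be lost for good.

Deo-Campo Vuong, Kleinberg, Prasad, Xiao and Xu [1] introduced the *Keychain Problem* to study this difficulty. A locksmith receives a sequence of keychains, tries one key from each, and is rewarded whenever the lock opens. Their algorithms assume that exactly one key is correct and that a single trial settles whether a key works. They ask what happens with many correct keys, either independent or drawn from a prior of small support.

We treat the general problem behind their model, *Bayesian sleeping bandits*. Any number of keys may be useful, some are better than others, and trials are noisy. We know of no earlier constant-factor guarantee for it, even with noiseless trials.

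### 1.1 Example: Screening for a Rare Cure

A clinic has many candidate treatments, and each patient is eligible for only some of them. With prior probability $10^{-6}$, a treatment cures everyone. Otherwise it cures one patient in a hundred. A treatment must succeed three times in a row before it is about as likely as not to be a true cure.

A plan may reserve particular patients for these confirmations. Reservations for different treatments will collide. If each survives with probability $1/2$, a plan that needs $k$ of them survives with probability $2^{-k}$. Since $k$ depends on the prior, direct rounding of such plans gives no constant guarantee.

However, every false alarm is a cured patient, and so has already earned a unit of reward. Our policy uses that reward to pay for re-examining the treatment later, without any reservation.

### 1.2 Overview of Results and Extensions

Our main result (Theorem 1) is a polynomial-time $1/111$-approximation for arbitrary independent priors. The keychain sequence may be known or drawn from an explicit list of scenarios. We have not optimized the constant. The method also handles keychains drawn independently in each round (Theorem 2), where there are exponentially many scenarios, and matroid constraints (Proposition 2).

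Theorem 3 gives the complementary hardness results.

| Keys | Feedback | Algorithm | Hardness |
|---|---|---|---|
| Independent, correct or incorrect | success or failure | $1/4$ | APX-hard |
| Independent, any priors | success or failure | $1/111$ | APX-hard |
| Independent | with a side signal | | no constant factor |
| Correlated, small support | success or failure | | no constant factor |

The first row answers Open Question 5 of [1], and the last row answers Open Question 4.

### 1.3 Related Work

Constant-factor algorithms are known for Bayesian and Markovian bandits with all arms available [2, 3, 4, 5], and for budgeted variants [2, 6]. They choose when to run each arm, which our setting does not allow. Our relaxation is the time-indexed form of the weakly coupled program used in that literature, which goes back to Whittle [7].

Kleinberg, Niculescu-Mizil and Sharma [8] study sleeping bandits without priors. Their regret bounds are additive and grow with the number of arms, so they give no approximation ratio when arms are numerous or successes are rare. Our exploitation rule follows their principle of playing the available arm with the highest optimistic index.

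We also use contention resolution [9, 10] and the monotonicity of Bernoulli posteriors [11]. Keeping agents independent through simulated transitions is an idea from work on philosopher inequalities [12, 13]. The new ingredients are the reduction to two successes and a coupling under which a denied request is harmless unless it would have succeeded.

### 1.4 Conventions

We write OPT for the expected reward of a Bayes optimal policy. An $\alpha$-approximation is a policy with expected reward at least $\alpha\cdot\mathrm{OPT}$. A geometric variable with parameter $\theta$ takes values in $\{1,2,\dots\}$ and has mean $1/\theta$.

**Fact 1.** For positive random variables $Z_1,\dots,Z_r$ with any joint law, $\mathbb E[1/\prod_j Z_j]\ge 1/\prod_j\mathbb E Z_j$.

This is Jensen's inequality for the convex function $\exp(-\sum_j\ln z_j)$.

## 2 Noisy Keys: Basic Setting and Preliminary Results

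There are $n$ keys. Key $i$ has a hidden parameter $\theta_i\in[0,1]$, and the parameters are drawn independently from known priors. In round $t\le m$ the locksmith sees a keychain $C_t\subseteq[n]$ and tries at most one key from it. A trial of key $i$ succeeds with probability $\theta_i$, independently given the parameters. She observes the outcome and earns $1$ for each success.

Let $\mu_i(s,f)$ be the posterior mean of $\theta_i$ after $s$ successes and $f$ failures. We need only that these are rationals computable in polynomial time, as they are for finitely supported priors and Beta priors with rational data.

The keychain sequence is drawn from an explicit list of *scenarios*, independently of the parameters and outcomes. A known sequence is the case of one scenario. As in [1], an *information set* $o$ is a prefix of a scenario, and $p_o$ is its probability.

### 2.1 The Relaxation

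Conditional on $o$, let $z_{i,o}(s,f)$ be the probability that key $i$ has record $(s,f)$ when the last keychain of $o$ arrives. Let $x_{i,o}(s,f)$ be the probability that it has this record and is then tried. The relaxation maximizes
$$\sum_o p_o\sum_{i,s,f}\mu_i(s,f)\,x_{i,o}(s,f)$$
subject to the following constraints.

- We have $0\le x\le z$, and $x_{i,o}=0$ if $i$ is not on the last keychain of $o$.
- In the first round, $z_{i,o}$ is the point mass on $(0,0)$.
- For every $o$, the *load* $\sum_{i,s,f}x_{i,o}(s,f)$ is at most $1$.
- Whenever $o'$ extends $o$ by one round,
$$z_{i,o'}(s,f)=z_{i,o}(s,f)-x_{i,o}(s,f)+\mu_i(s-1,f)\,x_{i,o}(s-1,f)+\bigl(1-\mu_i(s,f-1)\bigr)\,x_{i,o}(s,f-1).$$

Impossible records are omitted. The program has polynomial size, and we call its value LP. Under any policy, the posterior of $\theta_i$ depends only on the record of key $i$. Given $o$, the next keychain is independent of the records. So every policy gives a feasible solution of the same value, and $\mathrm{OPT}\le\mathrm{LP}$.

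Fix an optimal solution. The *solo process* of key $i$ draws its own parameter $\vartheta$ from the prior. In state $(s,f)$ at $o$, it makes a *request* with probability $x_{i,o}(s,f)/z_{i,o}(s,f)$. Each request succeeds with probability $\vartheta$ and updates the state. By induction, its state and request probabilities are exactly $z$ and $x$. Hence the solo processes together have LP expected successes.

### 2.2 Keys That Are Correct or Incorrect

**Proposition 1.** If every $\theta_i$ lies in $\{0,1\}$, there is a polynomial-time policy with expected reward at least $\mathrm{LP}/4$.

*Proof.* Run the solo processes, and in each round grant one request uniformly at random. If the first request of key $i$ is granted, try the key and give the result to its solo process as $\vartheta$. From then on, try the key whenever its request is granted. If its first request is denied, draw $\vartheta$ from the prior and never try the key.

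In both cases $\vartheta$ has the prior law, independently of the past. So, given the scenario, the solo processes are independent of each other and of the granting coins.

Condition also on the process of key $i$. Suppose it first requests in round $a$ and succeeds in round $t$. That success is real if both requests are granted. Let $K_a$ and $K_t$ count the other requests in these rounds; each has mean at most $1$. By Fact 1, both requests are granted with probability at least $\mathbb E[1/((1+K_a)(1+K_t))]\ge1/4$. ∎

## 3 Keychain Problems with Arbitrary Independent Priors

### 3.1 The Policy and the Main Result

Each key has a *shadow*, which imitates its solo process until the second success and is then *finished*. Every key starts out *open*, and may later be *discarded* or become *qualified*.

**Protocol 1.** In each round:

1. Every unfinished shadow makes a request independently, with the probability prescribed by its state.
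2. Issue one ticket for each request and one *exploitation ticket*. Draw one ticket uniformly. If it belongs to a request, that request is *granted*.
3. If the granted request belongs to an open key $i$, try the key. Let $(s,f)$ be the shadow's state and $(s',f')$ the key's real record before this trial. The shadow succeeds if and only if the real trial succeeds and an independent coin of bias $\mu_i(s,f)/\mu_i(s',f')$ lands heads.
4. Every other request receives an independent simulated outcome, which is a success with probability $\mu_i(s,f)$. An open key whose shadow has a simulated success is discarded, although its shadow keeps running.
5. An open key whose shadow has its second success in a real trial becomes qualified.
6. If the exploitation ticket was drawn, try the qualified key of largest *index* on the keychain, if there is one.

For a finished shadow, let $g_i$ count its requests after its first success, up to and including its second. After $j$ exploitation trials with $s$ successes, the index of a qualified key is
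$$\frac{s+2}{g_i+j+1}.$$

Observe that a key qualifies exactly when the two successful requests of its shadow are both granted.

**Theorem 1 (Constant Approximation).** For all independent priors and every explicit distribution over keychain sequences, Protocol 1 runs in polynomial time and has expected reward at least $\mathrm{LP}/111\ge\mathrm{OPT}/111$.

### 3.2 Proof of Theorem 1

We fix the scenario throughout and average over it at the end. Split the expected number of successes of the solo processes as $N_1+N_2+X$. Here $N_1$ counts first successes, $N_2\le N_1$ counts second successes, and $X$ counts all later ones.

We track three quantities for the policy:

- $F$ is the expected number of keys whose first shadow success is granted.
- $R$ is the expected reward from exploitation trials.
- $S$ is the expected sum of the indices of the keys tried in exploitation rounds, each taken just before the trial.

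A granted first success is a real success, so the policy earns at least $F+R$.

#### Step 1: The Shadows Are Independent

**Lemma 1 (Domination).** While a key is open, and at the moment it qualifies, its real record $(s',f')$ and its shadow state $(s,f)$ satisfy $s'\ge s$ and $f'\le f$. Consequently the real posterior stochastically dominates the shadow's posterior.

*Proof.* A shadow success that does not discard the key is a real success. A real failure is always a shadow failure. This proves the two inequalities.

Put $w(\theta)=\theta^s(1-\theta)^f$ and $w'(\theta)=\theta^{s'}(1-\theta)^{f'}$. For $\theta<\theta'$, the inequalities give $w'(\theta')w(\theta)\ge w'(\theta)w(\theta')$. This is likelihood-ratio dominance, which implies stochastic dominance. ∎

In particular, the bias in item 3 of the protocol is at most $1$.

We add two objects for the analysis. First, when shadow $i$ finishes, draw $\tilde\theta_i$ from its posterior. If the key has qualified, use Lemma 1 to couple this draw with $\theta_i$ so that $\tilde\theta_i\le\theta_i$. Otherwise draw it independently.

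Second, let $V_{i,1},V_{i,2},\dots$ be independent and uniform on $[0,1]$. The $j$th exploitation trial of key $i$ succeeds if $V_{i,j}\le\theta_i$. Let $W_i$ consist of the trajectory of shadow $i$, the value $\tilde\theta_i$ and the sequence $V_i$.

**Lemma 2 (Independence).** The $W_i$ are independent of each other and of the coins used to draw tickets. The trajectory of shadow $i$, together with $\tilde\theta_i$ if it finishes, has the law of the solo process stopped at its second success, together with $\vartheta$. The sequence $V_i$ is independent of this pair.

*Proof.* Consider an observer who knows all the $V_i$, the full history of the policy, and $(\theta_i,\tilde\theta_i)$ for every finished shadow. The likelihood of her information factorizes over the open keys. So for her, their parameters are independent and follow the posteriors given by their real records.

Condition on her information and on the ticket coins of the next round. Requests are independent, with probabilities that depend only on each shadow's own state. A request handled in item 3 succeeds with probability
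$$\mu_i(s',f')\cdot\frac{\mu_i(s,f)}{\mu_i(s',f')}=\mu_i(s,f).$$
A simulated request succeeds with the same probability, and all these outcomes are independent. Any newly drawn $\tilde\theta_i$ follows the shadow's posterior, independently of the others.

Thus the shadows move by the product of their solo transition kernels, whatever the ticket coins and the $V_i$ are. The lemma follows by induction on the rounds. ∎

#### Step 2: The Index Stays High

Let $\sigma_i$ be the round in which shadow $i$ finishes. For a finished shadow, set $G_1=g_i$. Let $G_2,G_3,\dots$ be the successive waiting times for the event $V_{i,j}\le\tilde\theta_i$. Define
$$T_k=G_1+\dots+G_k,\qquad J_i=\inf_{k\ge1}\frac{k}{T_k}.$$
The number $J_i$ depends only on $W_i$.

**Lemma 3 (Optimism).** The index of a qualified key is always at least $J_i$. Moreover, for every round $t$,
$$\mathbb E[J_i\mid\tilde\theta_i,\ \sigma_i<t]\ge\tilde\theta_i/2.$$

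*Proof.* Suppose $\tilde s$ of $V_{i,1},\dots,V_{i,j}$ are at most $\tilde\theta_i$. Since $\tilde\theta_i\le\theta_i$, the first $j$ exploitation trials have at least $\tilde s$ successes. Also $g_i+j+1\le T_{\tilde s+2}$. So the index is at least $(\tilde s+2)/T_{\tilde s+2}\ge J_i$.

For the second claim, first suppose that all the $G_k$ are i.i.d. geometric with parameter $\theta$. Then $T_k/k$ is a nonnegative reverse martingale with mean $1/\theta$. Doob's maximal inequality gives $\Pr[J_i<\lambda]\le\lambda/\theta$. Therefore
$$\mathbb E J_i\ge\int_0^\theta(1-\lambda/\theta)\,d\lambda=\theta/2.$$

By Lemma 2, we may compute the conditional expectation in the solo process with $\vartheta=\theta$. Condition on all its request coins and on its outcomes up to its first success. The rounds in which it will request, as long as it keeps failing, now form a fixed list. Say $\ell$ of them precede $t$.

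The variable $G_1$ is geometric, and $\sigma_i<t$ holds exactly when $G_1\le\ell$. Since $J_i$ is nonincreasing in $G_1$, conditioning on this event can only raise its mean. ∎

#### Step 3: The First Success Pays for Overestimates

**Lemma 4 (Cost of Optimism).** $S\le e\,R+2.52\,F$.

*Proof.* Bound each index by $e\theta_i+(\text{index}-e\theta_i)^+$. The first terms sum to $eR$ in expectation. It remains to show that the second terms contribute at most $2.52$ for each key whose first shadow success is granted. No other key can qualify.

Condition on the history through that success and on $\theta_i=\theta$, which is positive. Pre-sample an infinite sequence of outcomes for the key's further trials in item 3. Let $\gamma$ be the position of the first success in this sequence. It is geometric with parameter $\theta$ and independent of $V_i$.

Every such trial is a shadow request, and the qualifying trial is a real success. So if the key qualifies, then $g_i\ge\gamma$.

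Form a sequence of $\gamma-1$ failures, then one success, then the exploitation outcomes. This sequence is i.i.d. Bernoulli$(\theta)$. Let $B(u)$ count its successes in the first $u$ positions, and let $\tau_k$ be the position of its $k$th success. After $j$ exploitation trials, the index is at most $(B(u)+1)/(u+1)$, where $u=\gamma+j$.

We have $\Pr[\tau_k=u+1]=\theta\Pr[B(u)=k-1]$. So the expected sum of the second terms is at most
$$\sum_{k\ge2}\sum_{u\ge1}\Pr[B(u)=k-1]\Bigl(\frac{k}{u+1}-e\theta\Bigr)^+=\sum_{k\ge2}\mathbb E\Bigl(\frac{k}{\theta\tau_k}-e\Bigr)^+ .$$

A union bound over sets of $k$ positions gives $\Pr[\tau_k\le u]\le(u\theta)^k/k!$. Using $k!\ge\sqrt{2\pi k}\,(k/e)^k$, the $k$th term is at most
$$\int_e^\infty\frac{(k/y)^k}{k!}\,dy=\frac{k^ke^{1-k}}{k!\,(k-1)}\le\frac{e}{(k-1)\sqrt{2\pi k}}.$$
These bounds sum to at most $\frac{e}{\sqrt{2\pi}}\bigl(2^{-1/2}+\zeta(3/2)-1\bigr)<2.52$. ∎

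This step is the reason we wait for two successes. An index started at the first success would add a term $k=1$, whose expectation is unbounded as $\theta\to0$.

#### Step 4: Resolving Contention

**Lemma 5 (Contention).** $F\ge N_1/3$ and $S\ge 2X/81$.

*Proof.* We first represent the later requests of the solo processes. Define
$$c_{i,t}(\theta)=\Pr[\text{solo process }i\text{ requests in round }t\mid\vartheta=\theta,\ \text{its second success precedes }t].$$
Say that key $i$ *claims* round $t$ if $\sigma_i<t$ and an independent coin of bias $c_{i,t}(\tilde\theta_i)$ lands heads. Claims exist only in the analysis, and we add their coins to $W_i$.

Only keys on $C_t$ can claim round $t$. By Lemma 2, the probability of a claim equals the key's load in round $t$ from states with $s\ge2$. Lemmas 2 and 3 also give
$$\sum_{i,t}\mathbb E\bigl[J_i\,\mathbf 1\{i\text{ claims }t\}\bigr]\ \ge\ \frac12\sum_{i,t}\mathbb E\bigl[\tilde\theta_i\,\mathbf 1\{i\text{ claims }t\}\bigr]=\frac X2.\tag{1}$$

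Fix a key $i$. Let $K_t$ and $Y_t$ count the shadow requests and the claims of the *other* keys in round $t$. They are independent of $W_i$. The load constraint gives $\mathbb EK_t+\mathbb EY_t\le1$.

Given $W_i$, a request of shadow $i$ in round $a$ is granted with probability $\mathbb E[1/(2+K_a)]\ge1/3$. This proves $F\ge N_1/3$.

If round $t$ is an exploitation round, the chosen index is at least the sum of $J_i$ over the qualified claimants, divided by the number of claimants. Suppose $i$ claims $t$, and let $a<b<t$ be the rounds of its two shadow successes. Given all the $W$'s, the probability that $i$ qualifies and round $t$ is an exploitation round is
$$\frac1{(2+K_a)(2+K_b)(1+K_t)}.$$
Hence, given $W_i$, this claim contributes to $S$ at least $J_i$ times
$$\mathbb E\,\frac{1}{(2+K_a)(2+K_b)(1+K_t)(1+Y_t)}\ \ge\ \frac{1}{3\cdot3\cdot(3/2)^2}=\frac4{81}.$$
Here we used Fact 1 and the bound $\mathbb EK_t+\mathbb EY_t\le1$. Combining this with (1) gives $S\ge2X/81$. ∎

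Lemmas 4 and 5 now give
$$N_1+N_2+X\ \le\ 6F+\tfrac{81}{2}\,(eR+2.52F)\ \le\ 111\,(F+R).$$
Averaging over scenarios proves Theorem 1. ∎

### 3.3 Beyond Theorem 1: Generalizations

Theorem 1 covers nonincreasing round weights, including discounting, because such weights amount to a random horizon. The next two extensions change how requests are granted. Lemmas 1–4 are unaffected, provided that the grants depend only on the shadows' current states and requests and on fresh coins. So we only need to replace Lemma 5.

#### 3.3.1 Independently Drawn Keychains

Suppose $C_t=C$ with probability $p_{t,C}$, independently across rounds, and that these distributions are listed explicitly. The obstacle is that shadows following the same random keychains become correlated. We let each shadow draw its own.

**Theorem 2.** For independently drawn keychains, there is a $1/1175$-approximation that runs in expected polynomial time.

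*Proof.* Use variables $x_{i,t,C}(s,f)\le z_{i,t}(s,f)$, conditional on $C_t=C$, with one load constraint for each pair $(t,C)$. The flow equations and the objective use $\sum_Cp_{t,C}\,x_{i,t,C}$. This is a relaxation because $C_t$ is independent of the records at the start of round $t$.

Each solo process, and each shadow, draws a private keychain $C$ in every round. It then requests with probability $\xi_i(C)=x_{i,t,C}(s,f)/z_{i,t}(s,f)$. Set $\xi_i=0$ for finished shadows, and let $L_C=\sum_i\xi_i(C)$.

Consider the following experiment for one round. The shadows make their requests, and one request is picked uniformly, if any exist. If its private keychain is $C$, it is granted with probability $(2/3)/\max(1,L_C)$.

Let $\pi_C$ be the probability, given the past, that a request with keychain $C$ is granted. Then
$$\pi_C\le\frac23\cdot\frac{p_{t,C}\,L_C}{\max(1,L_C)}\le\frac23\,p_{t,C}.$$
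We can compute $\pi_C$ exactly from the distribution of the number of competing requests, which is a sum of independent indicators.

If a request is granted, the experiment outputs its keychain. Otherwise it declares an exploitation round and outputs $C$ with probability proportional to $p_{t,C}-\pi_C$. Given the past, the output is $C$ with probability exactly $p_{t,C}$. Given the past and the output, the round is an exploitation round with probability at least $1/3$.

The real policy observes $C_t$ and repeats the experiment until it outputs $C_t$. It then follows items 3–6 of Protocol 1. The expected number of repetitions is the support size of $C_t$. The resulting process has the same law as if the experiment had generated the keychains, so we analyze that process.

Given the shadows, a request of key $i$ with keychain $C$ is granted with probability at least
$$\frac{2/3}{(1+K)(1+L'_C)}.$$
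Here $K$ counts the other requests and $L'_C=\sum_{k\ne i}\xi_k(C)$. Both are independent of $W_i$ and have mean at most $1$. Hence $F\ge N_1/6$.

Indices and qualification at the start of a round depend only on the past. So $S$ is at least
$$\frac13\sum_{t,C}p_{t,C}\,\mathbb E[\text{largest index of a qualified key in }C\text{ at the start of round }t],$$
where an empty maximum is $0$.

Define claims separately for each pair $(t,C)$, conditioning the solo process on drawing $C$ in round $t$. Each pair has at most one claim in expectation. Inequality (1) holds with the weights $p_{t,C}$.

Apply Fact 1 to two factors for each of the two grants and one factor for the number of claimants. All five have mean at most $2$, so
$$S\ge\frac13\cdot\Bigl(\frac23\Bigr)^2\cdot\frac1{32}\cdot\frac X2=\frac X{432}.$$
By Lemma 4, $\mathrm{LP}\le12F+432(eR+2.52F)\le1175(F+R)$. ∎

#### 3.3.2 Several Keys per Round

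Return to explicit scenarios, and suppose that each information set carries a matroid on the keys. The locksmith may try any independent set.

We use the following result of Chekuri, Vondrák and Zenklusen [10]. Suppose elements appear independently, with marginals in $b$ times a matroid polytope. Then a randomized rule can select an independent subset that keeps each element, given that it appears, with probability at least $(1-e^{-b})/b$. Such a rule can be constructed in polynomial time with high probability, at an arbitrarily small constant loss. For $b=1/3$ we may therefore keep each element with probability at least $5/6$.

**Proposition 2.** With matroid constraints, there is a polynomial-time $1/225$-approximation.

*Proof.* Replace each load constraint by membership in the matroid polytope. Let each key participate independently with probability $1/3$; the other keys never request or claim. In each round, with probability $2/3$, grant the requests kept by the rule above. Otherwise, try an independent set of qualified keys with maximum total index. Then $F\ge\frac13\cdot\frac23\cdot\frac56N_1=\frac5{27}N_1$.

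In the analysis, apply the rule to each round's claims as well. Fix $W_i$ with successes in rounds $a,b$ and a claim on round $t$. By a union bound, the rule keeps $i$ in all three rounds with probability at least $1/2$. The three rounds have the required types with probability $4/27$. So (1) gives
$$S\ge\frac13\cdot\frac12\cdot\frac4{27}\cdot\frac X2=\frac X{81}.$$
By Lemma 4, $\mathrm{LP}\le221(F+R)$. Allowing the construction of the rules to fail with probability $1/100$ gives the stated ratio. ∎

## 4 Correlated Keys and Richer Feedback Are Hard

**Theorem 3 (Hardness of Approximation).** Even when the keychain sequence is known, it is NP-hard to approximate OPT:

- **(a)** within some constant factor less than $1$, for independent keys with $\theta_i\in\{0,1\}$;
- **(b)** within any constant factor, for keys with $\theta_i\in\{0,1\}$ and an explicitly listed joint prior;
- **(c)** within any constant factor, for independent keys with explicit priors whose trials also reveal a signal, where the trials are i.i.d. given the key's hidden parameter.

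In our instances, the reward of a policy can be estimated by simulation. So polynomial-time policies with these ratios would imply $\mathrm{NP}\subseteq\mathrm{BPP}$. In (c), the signal can be encoded as a tiny additional reward, so the hardness also holds for ordinary bounded rewards.

We use two known results.

**Fact 2 ([14, 15]).** There is a constant $\lambda\in(0,1)$ for which the following is NP-hard. Given a graph of maximum degree $3$ with $M$ edges and an integer $h\in[M/3,M]$, distinguish vertex cover number $\tau\le h$ from $\tau\ge(1+\lambda)h$.

**Fact 3 ([16]).** For every constant $c$ there is a $k$ such that approximating the independence number within a factor $c$ is NP-hard on graphs of maximum degree $k$.

### 4.1 Independent Keys

This reduction adapts the one in [1], which used dependent pairs of keys.

*Proof of (a).* Create one key for each vertex, incorrect with probability $q=\lambda/6$. Create one keychain for each edge, holding its two endpoints.

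Under any policy, the tried keys and one endpoint from each skipped round form a vertex cover. Each first trial fails with probability $q$. Hence $\mathrm{OPT}\le M-q\tau$.

Conversely, fix a minimum cover and assign each edge to an endpoint in it. Try that endpoint unless it is known to be incorrect, and otherwise try the other one. Every failure is either the first trial of a cover key or occurs on an edge with two incorrect keys. Hence $\mathrm{OPT}\ge M-q\tau-q^2M$.

Since $q^2M\le q\lambda h/2$, the two cases of Fact 2 differ by at least $q\lambda h/2\ge\lambda^2M/36$. As $\mathrm{OPT}\le M$, this proves (a). ∎

### 4.2 Small Priors

We make the reward depend on solving $k$ independent search problems, so that their success probabilities multiply.

*Proof of (b).* Take an instance of Fact 2 with $M$ large, and fix a constant $k$. Put $\ell=\lceil3\log_2M\rceil$ and $N=M^2$. The hidden state consists of $k$ independent pairs $(e_j,z_j)$, where $e_j$ is a uniform edge and $z_j$ is uniform in $\{0,1\}^\ell$. This prior has polynomial support.

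For $j=1,\dots,k$, stage $j$ has two parts:

- There are $h$ rounds offering the keys $(j,v)$ for all vertices $v$. Such a key is correct if and only if $v\in e_j$.
- There are then $\ell+3$ rounds offering the keys $(j,e',r)$ for all edges $e'$ and $0\le r\le\ell$. Such a key is correct if and only if $e'=e_j$ and either $r=0$ or bit $r$ of $z_j$ is $1$.

A final stage has $N$ rounds. It offers one key for each hidden state, correct only in that state.

If $\tau\le h$, the locksmith finds an endpoint of $e_j$ by trying the cover. She identifies $e_j$ in three more rounds and then reads $z_j$. So $\mathrm{OPT}\ge N$.

If $\tau\ge(1+\lambda)h$, any $h$ vertices miss at least $\lambda M/3$ edges. Fix a deterministic policy and the pairs before stage $j$. As long as it sees only failures in stage $j$, the policy tries a fixed list of at most $h$ vertices and $\ell+3$ edges. Call the stage *blind* if $e_j$ contains none of these vertices and is none of these edges. This has conditional probability at least $\lambda/3-(\ell+3)/M\ge\lambda/4$.

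Suppose $j$ is the first blind stage. Changing $z_j$ affects neither this event nor any observation before the final stage. So the final stage finds the correct key with conditional probability at most $N/2^\ell\le1/M$. Therefore
$$\mathrm{OPT}\le k(h+\ell+3)+N\bigl((1-\lambda/4)^k+1/M\bigr)=N\bigl((1-\lambda/4)^k+O(k/M)\bigr).$$
Taking $k$ large proves (b). ∎

### 4.3 Side Signals

Here each key hides its quality by linear secret sharing, as in [17]. It takes $k$ trials to learn anything useful, and these trials earn almost nothing.

*Proof of (c).* Take a graph with $n$ vertices, maximum degree $k\ge2$ and independence number $\alpha\ge n/(k+1)$. Put $N=k(k+1)$. We may assume that $n$ is large, so that $\alpha\ge N$. Choose a prime $p\in[n^2,2n^2]$ and put $\delta=1/p$.

Each vertex is a key with a uniform hidden vector $y\in\mathbb F_p^k$. The key is *good* if $y_1=0$. A trial succeeds with probability $\delta$ if the key is good, and never otherwise. It also reveals $(a,\langle a,y\rangle)$ for a fresh uniform $a\in\mathbb F_p^k$. These distributions have polynomial size.

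First present one keychain for each edge, and add singleton keychains until every key has appeared exactly $k$ times. Then present the set of all keys for $N$ rounds. The total number of rounds is $m\le kn+N\le2N\alpha$.

For a lower bound, try each key of a maximum independent set in all $k$ of its first-stage rounds. Its $k$ vectors span $\mathbb F_p^k$ with probability at least $1-1/(p-1)$. Since $\alpha\delta\le1/n$, some key is identified as good with probability at least $\alpha\delta/2$. Playing that key in the last $N$ rounds gives $\mathrm{OPT}\ge N\alpha\delta^2/2$.

For an upper bound, call a key *exposed* once it has succeeded or the span of its vectors contains the first unit vector. An unexposed key is good with posterior probability at most $\delta$. So trials of unexposed keys earn at most $m\delta^2$ in total.

A good key can become exposed in three ways:

- It succeeds while unexposed. This has probability at most $\delta^2$ per trial.
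- One of its first $k-1$ vectors exposes it. That vector must lie in a given proper subspace, so this also has probability at most $\delta^2$ per trial.
- It is still unexposed when its $k$th trial begins. It is then good with probability at most $\delta$.

At most $\alpha+N$ keys are tried $k$ times. Indeed, the keys tried in all their first-stage rounds form an independent set, and at most $N$ keys are tried later. So the expected number of good exposed keys is at most $2m\delta^2+(\alpha+N)\delta\le3\alpha\delta$.

Each key appears in at most $2N$ rounds. Hence
$$\mathrm{OPT}\le m\delta^2+2N\delta\cdot3\alpha\delta\le8N\alpha\delta^2.$$
Thus OPT determines $\alpha$ within a factor of $16$, and Fact 3 proves (c). ∎

## 5 Concluding Discussion and Future Directions

With independent keys and success-or-failure feedback, Bayes optimal experimentation can be approximated within a constant under any sequence of keychains. Dropping either assumption rules this out. The positive result rests on one feature of this feedback: good news about a key arrives only together with reward.

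Several questions remain. Our constants are far from the APX-hardness bound, and the best ratio is unknown even for keys that are correct or incorrect. Theorem 2 handles exponentially many scenarios only when the rounds are independent. We do not know whether a sampling oracle for an arbitrary keychain process is enough. Finally, Lemma 4 charges later mistakes to an earlier success, so it does not apply to increasing round weights. The approximability of noisy keys with arbitrary weights is open.

## References

1. R. N. Deo-Campo Vuong, R. Kleinberg, A. Prasad, E. Xiao, H. Xu. The Keychain Problem: On minimizing the opportunity cost of uncertainty. arXiv:2509.06187, 2025.
2. S. Guha, K. Munagala. Approximation algorithms for Bayesian multi-armed bandit problems. arXiv:1306.3525, 2013.
3. V. Farias, R. Madan. The irrevocable multiarmed bandit problem. *Operations Research*, 2011.
4. A. Gupta, R. Krishnaswamy, M. Molinaro, R. Ravi. Approximation algorithms for correlated knapsacks and non-martingale bandits. FOCS 2011.
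5. W. Ma. Improvements and generalizations of stochastic knapsack and Markovian bandits approximation algorithms. *Mathematics of Operations Research*, 2018.
6. S. Guha. Budgeted Bayesian bandits for future utilization. arXiv:2610.24156, 2026.
7. P. Whittle. Restless bandits: Activity allocation in a changing world. *Journal of Applied Probability*, 1988.
8. R. Kleinberg, A. Niculescu-Mizil, Y. Sharma. Regret bounds for sleeping experts and bandits. *Machine Learning*, 2010.
9. U. Feige, J. Vondrák. Approximation algorithms for allocation problems: Improving the factor of $1-1/e$. FOCS 2006.
10. C. Chekuri, J. Vondrák, R. Zenklusen. Submodular function maximization via the multilinear relaxation and contention resolution schemes. *SIAM Journal on Computing*, 2014.
11. D. Berry, B. Fristedt. *Bandit Problems: Sequential Allocation of Experiments*. Chapman and Hall, 1985.
12. M. Braverman, M. Derakhshan, A. Molina Lovett. Max-weight online stochastic matching: Improved approximations against the online benchmark. EC 2022.
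13. M. Braverman, M. Derakhshan, T. Pollner, A. Saberi, D. Wajc. New philosopher inequalities for online Bayesian matching, via pivotal sampling. SODA 2025.
14. P. Alimonti, V. Kann. Some APX-completeness results for cubic graphs. *Theoretical Computer Science*, 2000.
15. M. Chlebík, J. Chlebíková. Complexity of approximating bounded variants of optimization problems. *Theoretical Computer Science*, 2006.
16. N. Alon, U. Feige, A. Wigderson, D. Zuckerman. Derandomized graph products. *Computational Complexity*, 1995.
17. G. R. Blakley. Safeguarding cryptographic keys. AFIPS National Computer Conference, 1979.
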